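\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vc}{\mathbf{c}}

\begin{document}

\title{Non-locality versus time-symmetric non-signaling: which correlations carry an arrow of time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coecke and Lal found a classical two-party device that cannot signal, but whose time-reverse transmits one bit perfectly when the receiver uses a particular input. We determine how strong this asymmetry can be and which devices have it. Up to local shifts of its outputs, every two-party device is the time-reverse of a classical one. A device with $mn$ outputs per party can have a time-reverse that exchanges messages with $m$ and $n$ values in every round. No non-signaling device does this with fewer outputs, and all that meet the bound are classical. We characterize the devices that remain non-signaling for all independent priors; the others signal for almost every such prior. Non-locality is not needed for the effect, but it can force it. For uniform inputs, the time-reverse of any binary device with CHSH value $S>2$ signals both ways, with strength between $(S-2)/8$ and $(12-2S)/(10-S)$. Finally, for uniform inputs, non-locality forces a signaling time-reverse precisely when at most one of the four input and output alphabets has more than two letters. In every other scenario we give a non-local quantum device that is non-signaling in both directions of time.
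\end{abstract}

\maketitle

Reversing the time orientation of a spacetime leaves spacelike separated regions spacelike separated. Coecke and Lal \cite{CL,CL10} showed that the probabilistic counterpart of spacelike separation, the non-signaling condition, lacks this symmetry: exchanging the inputs and outputs of a classical device can produce a perfect channel. The statistics of a Bell-type experiment can therefore single out a direction of time. Their argument rests on two examples, so it leaves open whether this arrow is rare or typical, how large it can be, and how it is related to non-locality. These questions matter for time-symmetric formulations of physics \cite{OC,Hardy}, which have to account for the asymmetry. Here we answer them for two parties.

\section{The problem}

Alice and Bob each operate one end of a device. Alice enters $x\in X$ and obtains $a\in A$, and Bob enters $y\in Y$ and obtains $b\in B$. All four alphabets are finite. The device is described by probabilities $g(a,b|x,y)$. Following \cite{CL}, we take a prior $\pi(x,y)$ that is \emph{total}, i.e.~nowhere zero, and define the \emph{time-reverse} by Bayes' rule:
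\begin{equation}\label{eq:rev}
g^T(x,y|a,b)=\frac{\pi(x,y)\,g(a,b|x,y)}{\sum_{x',y'}\pi(x',y')\,g(a,b|x',y')}\,.
\end{equation}
It is defined on the \emph{possible} pairs $(a,b)$, those for which the denominator is non-zero. In $g^T$ the agents enter $a,b$ and obtain $x,y$.

The main theorem of \cite{CL} gives one classical binary device for which $g^T$ returns $y=a$ whenever Bob enters $b=0$. The same paper shows that the time-reverse of a Popescu-Rohrlich (PR) box \cite{PR} signals, but imperfectly. Its precursor \cite{CL10} asks how degrees of backward signaling relate to degrees of non-locality. Coecke, Gogioso and Selby \cite{CGS} later strengthened the result at the level of whole theories: the time-reverse of a causal theory has only one state per system, and agents who retain their usual control can signal through a time-reversed Bell measurement. That work does not say which individual devices signal backwards, or how strongly.

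We first replace the one-bit example by a universal construction, and prove that it is optimal for two-way communication (Theorems \ref{thm:universal} and \ref{thm:optimal}). We then identify the devices that show no arrow for any independent prior (Theorem \ref{thm:generic}). Our main results are bounds on backward signaling in terms of non-locality (Theorem \ref{thm:chsh}), and the complete list of scenarios in which \emph{every Bell violation carries an arrow of time} (Theorem \ref{thm:dichotomy}).

\section{`Reading' a record backwards}

Operationally, $g^T$ describes a recording of the experiment played in reverse \cite{CL}. Suppose that the inputs are chosen independently. Forward non-signaling from Bob to Alice then implies that $a$ and $y$ are independent in the record. Backward non-signaling from Alice to Bob says that they are independent \emph{among the rounds with a given value of $b$}. Both statements can be tested on the data of an ordinary Bell experiment.

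When the second one fails, nobody has sent a superluminal message, since the backward inputs were not freely chosen. What follows is that the reversed record cannot come from a non-signaling device. It is in this sense that the record has a direction.

\section{Every device from time-reversal}

\begin{definition}
A device is \emph{non-signaling} if its marginals have the form $\sum_b g=\alpha(a|x)$ and $\sum_a g=\beta(b|y)$. It is \emph{classical} if it is a mixture of products $g_A(a|x)\,g_B(b|y)$, and \emph{non-local} if it is non-signaling but not classical. The time-reverse \emph{signals from Alice to Bob} if the marginal $g^T(y|a,b)$ differs for two possible pairs with the same $b$, and similarly from Bob to Alice. It is non-signaling if it does neither.
\end{definition}

\begin{definition}\label{def:channel}
The time-reverse is a \emph{perfect $(m,n)$-channel} if there are maps $\mu:A\to\mathbb{Z}_m$ and $\nu:B\to\mathbb{Z}_n$ such that $(\mu(a),\nu(b))$ takes all $mn$ values on possible pairs and, on the support of $g$, $\mu(a)$ is a function of $(b,y)$ and $\nu(b)$ is a function of $(a,x)$.
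\end{definition}

Thus each agent learns the other's message in every round. This property does not depend on the total prior. It is more demanding than perfect signaling in \cite{CL}, where the receiver has to use one particular input.

\begin{theorem}\label{thm:universal}
Let $h(x,y|u,v)$ be any device, signaling or not, with input alphabets $U,V$, and regard its output alphabets $X,Y$ as cyclic groups. There is a classical device $g$ with $A=U\times X$ and $B=V\times Y$ such that, for the uniform prior,
\begin{equation}\label{eq:universal}
g^T\bigl(x,y\,\big|\,(u,i),(v,j)\bigr)=h(x-i,y-j|u,v)\,.
\end{equation}
For every total prior the two sides have the same zeros, and if $h$ is deterministic they are equal.
\end{theorem}
\begin{proof}
The two ends share a variable $(u,v,\xi,\zeta)$, where $(u,v)$ is uniform and $(\xi,\zeta)$ is drawn from $h(\cdot,\cdot|u,v)$. Alice's end returns $(u,x-\xi)$ and Bob's returns $(v,y-\zeta)$. This device is classical, and
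\[
g\bigl((u,i),(v,j)\,\big|\,x,y\bigr)=\frac{h(x-i,y-j|u,v)}{|U||V|}\,.
\]
Every output pair is possible, and $g^T$ is the normalization of $\pi(x,y)\,h(x-i,y-j|u,v)$. All three claims follow.
\end{proof}

Agents who enter $i=j=0$ hold exactly $h$. If $h$ is a PR box, then $g^T$ is non-signaling but not quantum. So time-reversal can destroy classicality even when it preserves non-signaling.

The construction combines two old ideas. One is the one-time pad \cite{Shannon}, which is the classical analogue \cite{CP} of the teleportation used in \cite{CGS}, and which has also been used to model non-local boxes \cite{SB}. The other is to include the settings of $h$ in the hidden variable \cite{Brans}. The next theorem shows that the enlarged alphabets cannot in general be reduced, even with non-local resources.

\begin{theorem}\label{thm:optimal}
For all $m,n\geq1$ there is a classical device with $|A|=|B|=mn$ whose time-reverse is a perfect $(m,n)$-channel. Conversely, let $g$ be any non-signaling device with such a time-reverse. Then $|A|,|B|\geq mn$, and if either bound is attained then $g$ is classical. Any quantum realization of $g$ has local dimensions at least $mn$.
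\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:universal} to the swap $h=\delta_{x,v}\delta_{y,u}$, with $U=Y=\mathbb{Z}_m$ and $V=X=\mathbb{Z}_n$. For every total prior the time-reverse returns $x=v+i$ and $y=u+j$. Take $\mu(a)=u$ and $\nu(b)=v$.

For the converse, put $\Lambda=(\mu(a),\nu(b))$. By Definition \ref{def:channel} there are functions $F,G$ with
\[
\Lambda=F(a,x)=G(b,y)
\]
on the support of $g$. By non-signaling, the first equality makes the distribution of $\Lambda$ independent of $y$, and the second makes it independent of $x$. Each of the $mn$ values occurs for some input pair, and hence for all of them. So $F(\cdot,x)$ and $G(\cdot,y)$ are onto, and $|A|,|B|\geq mn$.

If $|A|=mn$, each $F(\cdot,x)$ is a bijection. Let the two ends share $\Lambda$. Alice's end returns the unique $a$ with $F(a,x)=\Lambda$, and Bob's draws $b$ from $\beta(\cdot|y)$ conditioned on $G(b,y)=\Lambda$. This classical model reproduces $g$.

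In a quantum realization, fix $x$ and $y$. The $mn$ values of $F$ leave Bob's system in states that his measurement distinguishes perfectly. These states have orthogonal supports, which bounds his dimension. The same arguments apply with the agents exchanged.
\end{proof}

\section{The role of the prior}

From now on $g$ is non-signaling, every alphabet has at least two letters, and the prior is total and \emph{independent}: $\pi(x,y)=p(x)q(y)$. Put
\begin{align*}
Q(a,b|y)&=\textstyle\sum_x p(x)\,g(a,b|x,y)\,,\\
R(a,b|x)&=\textstyle\sum_y q(y)\,g(a,b|x,y)\,.
\end{align*}
As a function of $y$, the marginal $g^T(y|a,b)$ is proportional to $q(y)Q(a,b|y)$. Hence $g^T$ does not signal from Alice to Bob iff, for each $b$, the matrix $[Q(a,b|y)]_{a,y}$ has rank at most one. Its column sums are $\beta(b|y)$, so this is equivalent to
\begin{equation}\label{eq:Q}
Q(a,b|y)=W(a|b)\,\beta(b|y)
\end{equation}
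for some stochastic matrix $W$. Likewise, $g^T$ does not signal from Bob to Alice iff, for some stochastic $W'$,
\begin{equation}\label{eq:R}
R(a,b|x)=W'(b|a)\,\alpha(a|x)\,.
\end{equation}

\begin{theorem}\label{thm:generic}
(i) If there is a function $K\geq0$ with
\begin{equation}\label{eq:K}
g(a,b|x,y)=K(a,b)\,\alpha(a|x)\,\beta(b|y)\,,
\end{equation}
then $g^T$ is non-signaling for every independent prior. Otherwise $g^T$ signals for all independent priors outside a set of measure zero.

(ii) If $\min(|A|,|B|)\leq3$, every device of the form (\ref{eq:K}) is classical. For $|A|=|B|=4$ there are non-local quantum devices of this form.
\end{theorem}
\begin{proof}
Discard outputs that never occur.

(i) Equation (\ref{eq:K}) gives both rank conditions at once. Conversely, suppose that $g^T$ is non-signaling for a set of priors of positive measure. The $2\times2$ minors of $[Q(a,b|y)]_{a,y}$ are polynomials in $p$ that vanish on a set of positive measure. They therefore vanish on the whole simplex, including its vertices. Applying (\ref{eq:Q}) at each vertex, and arguing similarly for $q$, gives
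\[
g(a,b|x,y)=W_x(a|b)\,\beta(b|y)=W'_y(b|a)\,\alpha(a|x)\,.
\]
Fix $(a,b)$. On the product set of inputs with $\alpha(a|x)>0$ and $\beta(b|y)>0$, the ratio $g/(\alpha\beta)$ depends on neither $y$ nor $x$. Call it $K(a,b)$. Outside this set both sides of (\ref{eq:K}) vanish.

(ii) Let $|A|\leq3$. If $\alpha$ does not depend on $x$ then neither does $g$, and sharing $a$ gives a classical model. Otherwise, sum (\ref{eq:K}) over $a$ to obtain $\sum_a\alpha(a|x)[K(a,b)-1]=0$ for all $x,b$. The vectors $K(\cdot,b)-1$ are thus orthogonal to two linearly independent vectors in a space of dimension at most three. Hence
\[
K(a,b)=1+\phi(a)\psi(b)\,.
\]
If $K\equiv1$ then $g$ is a product. If not, summing (\ref{eq:K}) over $a$ and over $b$ gives
\[
\textstyle\sum_a\alpha(a|x)\phi(a)=0=\sum_b\beta(b|y)\psi(b)\,.
\]
Let $\phi_+>0>\phi_-$ be the extreme values of $\phi$. Put $t_+=(\phi-\phi_-)/(\phi_+-\phi_-)$ and $t_-=1-t_+$. Then
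\[
g=\sum_{k=\pm}\bigl[\alpha(a|x)\,t_k(a)\bigr]\bigl[\beta(b|y)\,(1+\phi_k\psi(b))\bigr].
\]
The first bracket is non-negative, and its sum over $a$ does not depend on $x$. The second is non-negative because $K$ is, and it sums to $1$ over $b$. So $g$ is classical.

For four outputs, take a non-local binary quantum device $g_0$ with uniform marginals, and append each agent's input to that agent's output. The result satisfies (\ref{eq:K}) with $K((a,x),(b,y))=4g_0(a,b|x,y)$.
\end{proof}

Devices of the form (\ref{eq:K}) obey the polynomial identity
\[
g(a,b|0,0)\,g(a,b|1,1)=g(a,b|0,1)\,g(a,b|1,0)\,.
\]
It fails for the classical device that adds one shared random bit to both inputs modulo 2. So these devices have measure zero in each of the classical, quantum and non-signaling convex sets. The arrow of time is therefore typical. If one agent has at most three outputs, then \emph{every} non-local device shows it for almost every independent prior.

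\section{The case of CHSH violations}

Let all four alphabets be $\{0,1\}$, and put $E_{xy}=\sum_{a,b}(-1)^{a+b}g(a,b|x,y)$. Let $S$ be the largest of the eight CHSH expressions \cite{CHSH}, that is, of the sums $\pm E_{00}\pm E_{01}\pm E_{10}\pm E_{11}$ with an odd number of minus signs. By Fine's theorem \cite{Fine}, $g$ is classical iff $S\leq2$. We measure the backward signal from Alice to Bob by
\[
\Delta=\max_b\bigl|g^T(y=0|0,b)-g^T(y=0|1,b)\bigr|\,.
\]
Perfect signaling in the sense of \cite{CL} gives $\Delta=1$.

\begin{theorem}\label{thm:chsh}
Let $g$ be binary, with $\eps=(S-2)/2>0$.

(i) For the uniform prior,
\begin{equation}\label{eq:bounds}
\frac{\eps}{4}\leq\frac{2\eps(2-\eps)}{(4-\eps)(4-3\eps)}\leq\Delta\leq\frac{2(2-\eps)}{4-\eps}\,.
\end{equation}
The upper bound is attained for every $\eps$, and the constant $1/4$ cannot be increased.

(ii) For any independent prior, put $r=\min_x p(x)/\max_x p(x)$. If $S>4-2r$ then $g^T$ signals from Alice to Bob. For every $r$ this threshold is optimal.

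The same statements hold with the agents exchanged.
\end{theorem}
\begin{proof}
Flipping $x$, $y$ or $a$ changes neither $\Delta$ nor $r$, and these flips connect all eight CHSH expressions \footnote{Flips of an output that depend on the input would change $\Delta$. They are not used here.}. So we may assume $S=E_{00}+E_{01}+E_{10}-E_{11}$.

We use a decomposition due to Bierhorst \cite{Bierhorst}, and include its short derivation. Write a deterministic device as its list of outputs $(a_0,a_1,b_0,b_1)$. For a bit $c$ with complement $\bar c$, let
\begin{align*}
D_1^c&=(c,c,c,c), & D_2^c&=(c,c,c,\bar c),\\
D_3^c&=(c,\bar c,c,c), & D_4^c&=(\bar c,c,c,\bar c).
\end{align*}
There are eight events $(a,b,x,y)$ with $a\oplus b\neq xy$. Each $D_k^c$ produces exactly one of them, a different one in each case, and the PR box produces none. These nine devices are therefore an affine basis of the eight-dimensional non-signaling set \cite{BLMPPR}. The coefficient $w_k^c$ of $D_k^c$ in $g$ is the value of $g$ on the corresponding event, so $w_k^c\geq0$. Since $S=4-2\sum w_k^c$, the coefficient of the PR box is $1-\sum w_k^c=\eps$.

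Fix $b$, and abbreviate $p_x=p(x)$, $Q_y^{=}=Q(b,b|y)$ and $Q_y^{\neq}=Q(\bar b,b|y)$. With $L=\eps/2+w_3^b+w_4^{\bar b}$, the decomposition gives
\begin{equation}\label{eq:table}
\begin{aligned}
Q_0^{=}&=\eps/2+w_1^b+w_2^b+p_0w_3^b+p_1w_4^b\,,\\
Q_0^{\neq}&=p_1w_3^b+p_0w_4^b\,,\\
Q_1^{=}&=w_1^b+p_0L\,,\\
Q_1^{\neq}&=w_2^{\bar b}+p_1L\,.
\end{aligned}
\end{equation}
As $L>0$, all output pairs are possible.

(i) Now $p_0=p_1=1/2$, and $\Delta=\max_b|\Delta_b|$ with
\[
\Delta_b=\frac{Q_0^{=}}{Q_0^{=}+Q_1^{=}}-\frac{Q_0^{\neq}}{Q_0^{\neq}+Q_1^{\neq}}\,.
\]
By (\ref{eq:table}), $Q_0^{=},Q_0^{\neq}\leq1-\eps/2$ and $Q_1^{=},Q_1^{\neq}\geq\eps/4$. So both fractions lie between $0$ and $(1-\eps/2)/(1-\eps/4)$. This proves the upper bound, which is attained at $w_2^b=1-\eps$.

For the lower bound, choose $b$ such that $\kappa=(w_4^{\bar b}-w_4^b)/2\geq0$. Deleting the $w_2$ terms in (\ref{eq:table}) can only decrease $Q_0^{=}$ and $Q_1^{\neq}$, so it cannot increase $\Delta_b$. Let $M$ and $N$ be the first and second denominators after this deletion, and write $w=w_1^b$. Then
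\begin{align*}
N&=\eps/4+w_3^b+(w_4^0+w_4^1)/2\leq1-3\eps/4-w\,,\\
M&=N+\eps/2+2w\leq1-\eps/4+w\,.
\end{align*}
Subtracting $1/2$ from both fractions and using $M\geq N$, we find
\begin{align*}
\Delta_b&\geq\frac{\eps/4-\kappa}{2M}+\frac{\eps/4+\kappa}{2N}
\geq\frac{\eps}{8}\Bigl(\frac1M+\frac1N\Bigr)\\
&\geq\frac{\eps}{8}\Bigl(\frac{1}{1-\eps/4+w}+\frac{1}{1-3\eps/4-w}\Bigr).
\end{align*}
The last expression increases with $w$. At $w=0$ it equals the second term of (\ref{eq:bounds}), and it is at least $\eps/4$.

To see that $1/4$ is optimal, take $\eps$ small, $w_1^0=\eps/4$, $w_4^0=3\eps/2$ and $w_3^1=1-11\eps/4$. Then (\ref{eq:table}) gives $\Delta_0=0$ and
\[
\Delta_1=\frac{2\eps}{4-7\eps}-\frac{\eps}{4-5\eps}=\frac{\eps}{4}+O(\eps^2)\,.
\]

(ii) Choose $b$ as for the lower bound, so that $w_4^b\leq w_4^{\bar b}$ and $w_4^b\leq(1-\eps)/2$. Put $\theta=p_1\eps/2-(p_0-p_1)w_4^b$. Deleting the $w_2$ terms and expanding,
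\begin{align*}
&Q_0^{=}Q_1^{\neq}-Q_0^{\neq}Q_1^{=}\\
&\quad\geq L\theta+w_1^b\bigl(p_1\eps/2+p_1w_4^{\bar b}-p_0w_4^b\bigr)\geq(L+w_1^b)\,\theta\,.
\end{align*}
If $p_0\leq p_1$ then $\theta>0$. If $p_0>p_1$ then $\theta\geq p_0(\eps-1+r)/2$, which is positive when $S>4-2r$. In both cases the matrix $[Q(a,b|y)]_{a,y}$ has rank two, so $g^T$ signals.

For optimality, let $p_1=rp_0$ and mix the PR box with $D_4^0$ and $D_4^1$, with weights $1-r$, $r/2$ and $r/2$. Then $S=4-2r$, while $Q_y^{=}=p_0/2$ and $Q_y^{\neq}=p_1/2$ for all $b,y$. So (\ref{eq:Q}) holds.
\end{proof}

Both observations of \cite{CL} on the PR box thus extend to every non-local binary device with uniform inputs: it signals backwards, and it does so imperfectly. For the PR box itself the bounds meet at $\Delta=2/3$. Perfect signaling depends only on the zeros of $g$. Hence a binary non-signaling device that signals perfectly backwards, for any total prior, \emph{must} be classical.

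\section{Escaping the arrow of time}

With larger alphabets a non-local device can avoid backward signaling. We now find exactly when this is possible. We need a sufficient condition for classicality, which is a variant of the joint-distribution arguments of Fine \cite{Fine} and Pironio \cite{Pironio}.

Suppose that $X=\{0,1\}$ and $A=\{\pm1\}$. Then we can write
\[
g(a,b|x,y)=\tfrac12\bigl[\beta(b|y)+a\,s(b,y)+(-1)^xa\,d(b,y)\bigr],
\]
and positivity means that $|s|+|d|\leq\beta$.

\begin{lemma}\label{lem:classical}
If $\sum_b|s(b,y)|$ or $\sum_b|d(b,y)|$ is independent of $y$, then $g$ is classical.
\end{lemma}
\begin{proof}
Put $t=|s|$ in the first case and $t=\beta-|d|$ in the second. Then $|s|\leq t\leq\beta-|d|$, and $\sum_b t$ is independent of $y$. For $\lambda=(a_0,a_1)$ define the non-negative weights
\[
P(\lambda,b|y)=\begin{cases}(t+a_0s)/2&\text{if }a_1=a_0,\\(\beta-t+a_0d)/2&\text{if }a_1=-a_0.\end{cases}
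\]
By non-signaling, $\sum_b s$ and $\sum_b d$ are independent of $y$, and hence so is the distribution of $\lambda$. Let the two ends share $\lambda$. Alice's end returns $a_x$, and Bob's draws $b$ from $P(b|\lambda,y)$. This reproduces $g$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
For the uniform prior, the following conditions on the alphabets are equivalent:

(a) at most one of $|X|,|A|,|Y|,|B|$ exceeds $2$;

(b) every non-local device has a signaling time-reverse;

(c) every non-local quantum device has a signaling time-reverse.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). We may assume that both of Alice's alphabets are binary. Suppose that (\ref{eq:Q}) and (\ref{eq:R}) hold. We show that Lemma \ref{lem:classical} applies. By (\ref{eq:Q}),
\[
s(b,y)=\sigma(b)\,\beta(b|y),\qquad\sigma(b)=\textstyle\sum_a a\,W(a|b)\,.
\]

First let $|B|=2$. The sum $\sum_b\sigma(b)\beta(b|y)$ is independent of $y$. With only two terms, this forces $\sigma$ to be constant or $\beta$ to be independent of $y$. Either way, $\sum_b|s|$ is independent of $y$.

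Otherwise $Y=\{0,1\}$. By (\ref{eq:R}), $\sum_a W'(b|a)\alpha(a|x)$ equals $\bar\beta(b)=\frac12\sum_y\beta(b|y)$ for both $x$. Since $a$ is binary, either $\alpha$ is independent of $x$, or $W'(b|a)=\bar\beta(b)$. In the first case $R$ is independent of $x$. This says that $d(b,0)=-d(b,1)$, so $\sum_b|d|$ is independent of $y$. In the second case $a$ and $b$ are independent once the inputs are averaged over. Then $\sigma(b)$, which is the mean of $a$ given $b$, is constant on the outputs that occur, so $\sum_b|s|$ is independent of $y$.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). We construct a non-local quantum device obeying (\ref{eq:Q}) and (\ref{eq:R}) whenever two alphabets exceed $2$. Such a device can be enlarged in two ways: by splitting an output with a local fair coin, or by adding an input that acts as a uniformly random old input. Both operations preserve the rank conditions and quantum realizability. They also preserve non-locality, since they can be undone locally. Up to exchanging the agents, it therefore suffices to treat four values of $(|X|,|A|;|Y|,|B|)$.

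In the first three, $b=\pm1$ and
\begin{equation}\label{eq:steer}
g(a,b|x,y)=\tfrac12\,\alpha(a|x)\,(1+b\,\vn_y\cdot\vr_{a|x})\,.
\end{equation}
Here the $\vn_y$ are unit vectors in the plane, $|\vr_{a|x}|\leq1$, and $\vc=\sum_a\alpha(a|x)\vr_{a|x}$ is independent of $x$. Every ensemble for a density matrix can be prepared by measuring the other half of a purification \cite{HJW}. So (\ref{eq:steer}) is quantum: Alice steers Bob's qubit to the Bloch vectors $\vr_{a|x}$, and he measures along $\vn_y$. For any signs $f_x(a)=\pm1$, put $\vm_x=\sum_a f_x(a)\alpha(a|x)\vr_{a|x}$. If (\ref{eq:steer}) is classical, it obeys the CHSH inequality
\begin{equation}\label{eq:chshvec}
(\vn_1+\vn_2)\cdot\vm_0+(\vn_1-\vn_2)\cdot\vm_1\leq2\,.
\end{equation}

\emph{Case $(3,2;3,2)$.} We use Mermin's device \cite{Mermin}. Let $\vn_1+\vn_2+\vn_3=0$, and for $x=1,2,3$ and $a=\pm1$ let $\alpha=1/2$ and $\vr_{a|x}=a\vn_x$. Then $Q=R=1/4$. Equal inputs give equal outputs, so a classical model would have $a_x=b_x$. Its nine correlators would sum to $\langle(a_1+a_2+a_3)^2\rangle\geq1$, whereas $\sum_{x,y}\vn_x\cdot\vn_y=0$.

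\emph{Case $(3,3;2,2)$.} Let $\vn_{1,2}=(1,\pm1)/\sqrt2$ and $\vr_{a|x}=(4a/5,\,z_{a|x})$, with the following values for $a=-1,0,1$:
\[
\begin{array}{c|c|c}
x&\alpha(\cdot|x)&z_{\cdot|x}\\\hline
0&(1,0,1)/2&(0,0,0)\\
1&(5,6,5)/16&(3/5,-1,3/5)\\
2&(5,6,5)/16&(-3/5,1,-3/5)
\end{array}
\]
Then $|\vr_{a|x}|\leq1$ and $\vc=0$. Averaging over $x$ cancels $z$, so $Q$ is independent of $y$. Averaging over $y$ also cancels $z$, so $R$ has the form (\ref{eq:R}). The signs $f_0=(-,+,+)$ and $f_1=(+,-,+)$ give $\vm_0=(4/5,0)$ and $\vm_1=(0,3/4)$. The left side of (\ref{eq:chshvec}) is then $31\sqrt2/20>2$.

\emph{Case $(2,3;3,2)$.} Again let $\vn_1+\vn_2+\vn_3=0$, so that $\vn_1\cdot\vn_2=-1/2$. For $a=1,2,3$ and a small $\eta>0$, put $\vc=(1-5\eta)\vn_1$ and
\begin{gather*}
\alpha(\cdot|0)=(6\eta,\tfrac34,\tfrac14-6\eta),\quad
\alpha(\cdot|1)=(\tfrac34,2\eta,\tfrac14-2\eta),\\
\vt_1=-6\eta(\vc+\vn_2),\qquad\vt_2=2\eta(\vc-\vn_2),\\
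\vt_3=-\vt_1-\vt_2,\qquad\vr_{a|x}=\vc+(-1)^x\vt_a/\alpha(a|x).
\end{gather*}
Both ensembles average to $\vc$, and $\vr_{1|0}=-\vn_2$ and $\vr_{2|1}=\vn_2$ are unit vectors. The other four vectors are $\vn_1+O(\eta)$. Up to $O(\eta^2)$, their components along $\vn_1$ are $1-\eta$ for $\vr_{1|1}$ and $\vr_{2|0}$, and $1-5\eta$ for $\vr_{3|0}$ and $\vr_{3|1}$. Their squared lengths are thus at most $1-2\eta+O(\eta^2)$, which is below $1$ for small $\eta$.

Averaging over $y$ gives $R=\alpha(a|x)/2$. Averaging over $x$ cancels $\vt_a$, and gives
\[
Q=\tfrac14\,[\alpha(a|0)+\alpha(a|1)]\,(1+b\,\vn_y\cdot\vc)\,.
\]
So (\ref{eq:Q}) and (\ref{eq:R}) hold. The signs $f_0=(-,+,+)$ and $f_1=(+,-,+)$ give $\vm_0=\vc+12\eta\vn_2$ and $\vm_1=\vc-4\eta\vn_2$. The left side of (\ref{eq:chshvec}) is $2(1-5\eta)+6\eta+6\eta>2$.

\emph{Case $(2,3;2,3)$.} We use a relabeling of the measurements of \cite{CGLMP}. Write $\omega^\tau=e^{2\pi i\tau/3}$. On the state $\sum_{k=0}^2|kk\rangle/\sqrt3$, Alice and Bob measure in the bases
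\[
\tfrac{1}{\sqrt3}\sum_k\omega^{k(a+3x/2)}|k\rangle,\quad
\tfrac{1}{\sqrt3}\sum_k\omega^{-k(b+3y/2+1/4)}|k\rangle,
\]
where $a,b\in\mathbb{Z}_3$ and $x,y\in\{0,1\}$. This gives
\[
g=\tfrac1{27}\bigl(1+2\cos\tfrac{2\pi\tau}{3}\bigr)^2,\quad
\tau=b-a+\tfrac14+\tfrac32(x\oplus y)\,.
\]
The inputs enter only through $x\oplus y$, so $Q$ is independent of $y$ and $R$ is independent of $x$. For each input pair, $b-a\equiv x\oplus y\pmod 3$ with probability $(1+\sqrt3)^2/9>3/4$. A deterministic classical device satisfies at most three of these four congruences. Indeed, the two with $x=y$ give $b_0+b_1\equiv a_0+a_1$, and the other two give $b_0+b_1\equiv a_0+a_1+2$. So $g$ is non-local.
\end{proof}

In all four examples every output pair is possible. Their time-reverses are therefore non-signaling devices defined on all inputs.

\section{Discussion}

The arrow of time found in \cite{CL} is typical of non-signaling devices, and up to local shifts the time-reverses of classical devices include all correlations. Non-locality has two opposite effects on the arrow. It excludes the most efficient backward channels (Theorems \ref{thm:optimal} and \ref{thm:chsh}). Yet in the scenarios of Theorem \ref{thm:dichotomy}(a) it guarantees a backward signal. In particular, a CHSH experiment with uniform settings that is non-signaling in both directions of time cannot violate a Bell inequality. With three settings per agent it can.

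Several related notions have been studied. Fritz \cite{Fritz} used the result of \cite{CL} when comparing Bell scenarios with networks of independent sources. The no-signaling bicorrelations of Brannan \emph{et al.}~\cite{BHTT} are non-signaling devices whose transpose is again one, and are characterized there through operator systems. They are a special case of the devices obeying (\ref{eq:Q}) and (\ref{eq:R}) for the uniform prior. The `no backwards in time signalling' condition of \cite{Guryanova} is a different requirement, which concerns outputs produced before the inputs are received. To our knowledge, the bounds and classifications in Theorems \ref{thm:optimal}, \ref{thm:generic}, \ref{thm:chsh} and \ref{thm:dichotomy} have not appeared before.

Some questions remain open. The sharper lower bound in (\ref{eq:bounds}) is exact at $S=4$ and to first order at $S=2$, but we have not found the exact minimum of $\Delta$ in between, nor its range over quantum devices. Theorems \ref{thm:generic}, \ref{thm:chsh} and \ref{thm:dichotomy} assume independently chosen inputs, and we have not classified correlated priors. It would also be interesting to know the counterpart of Theorem \ref{thm:dichotomy} for three or more agents.

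\end{document}
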